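\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{Generalised hydrodynamic reductions for a soliton gas: breaking, accuracy and global continuation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the non-isospectral $N$-flow reductions of the kinetic equation for a soliton gas and find exactly which dilute data break. For the KdV gas we then pass from finitely many flows to arbitrary measures with bounded spectrum. The full kinetic equation is shown to have a unique global solution at every admissible density, condensates included, given by a convex minimisation. The $N$-flow reductions approximate smooth global solutions with an error that is exponentially small in the inverse density.
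\end{abstract}

\section{Introduction}

A soliton gas is described by a spectral distribution $f(\eta,x,t)$ and a transport velocity $s(\eta,x,t)$ which obey \cite{el03,ek05}
\begin{equation}\label{kin}
f_t+(sf)_x=0,\qquad
s(\eta)=S(\eta)+\frac1\eta\int_0^\infty G(\eta,\mu)f(\mu)[s(\mu)-s(\eta)]\,d\mu .
\end{equation}
Here $S$ is the velocity of a free soliton, and the symmetric kernel $G$ encodes the two-soliton phase shift. For the KdV equation,
\begin{equation}\label{kdv}
S(\eta)=4\eta^2,\qquad G=-L,\qquad L(\eta,\mu)=\log\left|\frac{\eta+\mu}{\eta-\mu}\right| .
\end{equation}

El, Pavlov and Taranov \cite{ept} substituted $f=\sum_{i=1}^N f^i(x,t)\,\delta(\eta-\eta^i(x,t))$ into (\ref{kin}), extending the ansatz with constant $\eta^i$ studied in \cite{ekpz}. With $\kappa(\eta,\mu)=-G(\eta,\mu)/\eta$ and $\kappa^{ik}=\kappa(\eta^i,\eta^k)$, their reduction reads
\begin{equation}\label{red}
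f^i_t+(s^if^i)_x=0,\quad \eta^i_t+s^i\eta^i_x=0,\quad
s^i=S(\eta^i)+\sum_{k\ne i}\kappa^{ik}f^k(s^i-s^k).
\end{equation}
They brought it to a quasi-diagonal form and conjectured that it is integrable. Ferapontov and Pavlov \cite{fp} confirmed this by constructing commuting flows and a local hodograph solution, which, as they note, has no obvious limit to constant $\eta^i$. Hamiltonian structures were found in \cite{vf}.

These results are local, and for KdV they are also formal. The spectral theory of the gas \cite{et,kt} requires
\begin{equation}\label{adm}
f\ge0,\qquad Lf(\eta):=\int L(\eta,\mu)f(d\mu)\le\eta ,
\end{equation}
with equality on the support of $f$ for a soliton condensate \cite{cert}. A delta function violates (\ref{adm}), so it has to stand for a narrow distribution \cite{review}. To measure the resulting error, or to go past the breaking of (\ref{red}), one needs an existence theory for the full equation at densities close to the bound (\ref{adm}).

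The available theory rests on the free coordinates of Doyon, Spohn and Yoshimura \cite{dsy}. H\"ubner and Doyon \cite{hd1,hd2} combined these with height fields to obtain a fixed-point problem. They proved global existence, uniqueness and smoothness under a bound on the occupation function that makes the problem contractive. They point out that this excludes most soliton gases, and they leave that case open. Aggarwal and Nicoletti \cite{an} adapted the contraction to the Toda lattice at small density.

The present paper contains three results.
\begin{enumerate}
\item The Cauchy problem for (\ref{red}) is reduced to $N$ implicit equations for all smooth data. A dilute KdV solution is global if and only if every $\eta^i(x,0)$ is nondecreasing, and otherwise its lifespan is found to leading order (Theorems 1 and 2).
\item The main result removes the restrictions to finitely many flows and to short times. For every measure-valued initial distribution with bounded spectrum satisfying (\ref{adm}), the KdV kinetic equation has a unique global solution (Theorem 3). No smallness or regularity is assumed.
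\item A solution of (\ref{red}) with total density at most $\varrho$ agrees, up to $O(e^{-a/\varrho})$, with a solution of (\ref{kin}) that stays smooth for all time (Theorem 4). Here $a>0$ is a lower bound for the spectrum.
\end{enumerate}

We take the height field and the free coordinate from \cite{dsy,hd1,hd2}, and replace contraction by convexity and a comparison principle. Green potential theory was applied to the dispersion relations of a uniform gas by Kuijlaars and Tovbis \cite{kt}. Our minimisation is of the type introduced by Lax and Levermore \cite{ll} for the zero-dispersion limit; a version for bounded measurable wells appears in \cite{airy}. What is new, to our knowledge, is its equivalence with the kinetic equation for all admissible data, and the consequences for (\ref{red}).

\section{The Cauchy problem for the generalised reductions}

\subsection{Lagrangian form}

Let $I_1,\dots,I_N\subset(0,\infty)$ be disjoint compact intervals. Let $S$ be smooth on each $I_i$ and $G$ smooth on each $I_i\times I_k$, $i\ne k$. The data $\eta^i_0:\R\to I_i$ and $f^i_0\ge0$ are smooth, with $f_0^i$ and $(\eta^i_0)'$ bounded.

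The closure in (\ref{red}) is the linear system $\sum_kA_{ik}s^k=S(\eta^i)$, where
\[
A_{ii}=1-\sum_{k\ne i}\kappa^{ik}f^k,\qquad A_{ik}=\kappa^{ik}f^k\quad(k\neq i).
\]
We call a smooth solution on $0\le t<T$ \emph{regular} if $\det A\ne0$ and the $s^i$ are bounded on every strip $0\le t\le T'<T$. For $\mathbf y\in\R^N$ put
\begin{equation}\label{X}
X_i(\mathbf y,t)=y^i+S(\eta_0^i(y^i))\,t+\sum_{k\ne i}\int_{y^i}^{y^k}\kappa\big(\eta^i_0(y^i),\eta_0^k(z)\big)f_0^k(z)\,dz ,
\end{equation}
and let $J_{ik}=\partial X_i/\partial y^k$.

\stat{Theorem 1}{The regular solution of (\ref{red}) with given data is unique, and has the form
\begin{equation}\label{lag}
\eta^i=\eta^i_0(y^i),\qquad f^i=f_0^i(y^i)\,y^i_x,\qquad s^i=-y^i_t/y^i_x,
\end{equation}
where $\mathbf y(x,t)$ is a smooth solution of
\begin{equation}\label{impl}
X_i(\mathbf y,t)=x,\qquad y^i(x,0)=x,\qquad i=1,\dots,N,
\end{equation}
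with $\det J\ne0$ and $y^i_x>0$. Conversely, any such $\mathbf y$ gives a smooth solution with $\det A\ne0$.}

\pf Given a regular solution, let $y^i(x,t)$ be the initial point of the characteristic $\dot x=s^i$ through $(x,t)$. Then $y_x^i>0$ and (\ref{lag}) holds. Along this characteristic $y^i$ is constant, and
\[
\frac{d}{dt}(X_i-x)=S(\eta^i)+\sum_{k\ne i}\kappa^{ik}f^k(s^i-s^k)-s^i=0 .
\]
This gives (\ref{impl}).

For any smooth solution of (\ref{impl}) we have $\sum_kJ_{ik}y^k_x=1$ and $\sum_kJ_{ik}y^k_t=-S(\eta^i)$. Since $J_{ik}=\kappa^{ik}f_0^k(y^k)$ for $k\ne i$, the first relation gives
\begin{equation}\label{AJ}
A=J\,\mathrm{diag}(y^1_x,\dots,y^N_x),
\end{equation}
and the second is then the closure. The differential equations in (\ref{red}) follow directly from (\ref{lag}). Finally, (\ref{AJ}) shows that $\det A\ne0$ is equivalent to $\det J\ne0$, and uniqueness follows from the implicit function theorem. \epf

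If all $\eta^i_0$ are strictly monotone, one can use $\eta^i$ as a variable instead of $y^i$, and (\ref{impl}) becomes the formula of \cite{fp}. The present form also covers constant and non-monotone $\eta_0^i$, and vacuum. Where $f_0^i>0$, the quasi-diagonal variables of \cite{ept} are $r^i=-J_{ii}/(\eta^if_0^i(y^i))$. A discrete analogue of (\ref{impl}) holds for individual KdV solitons \cite{doyon}.

\subsection{Lifespan}

Suppose $S'\ge S_1>0$ on $\bigcup I_i$, as for KdV, and let $\Delta$ be the oscillation of $S$ on this set. Let $K$ bound $|\kappa|$ and $|\partial_\eta\kappa|$ on all $I_i\times I_k$, $i\ne k$. Define
\[
\varepsilon=K\sum_k\sup f_0^k,\qquad
\varepsilon_1=\frac{\varepsilon\Delta}{(1-2\varepsilon)S_1},\qquad
M=\sup_{i,y}\max\{0,-\partial_yS(\eta^i_0(y))\}.
\]

\stat{Theorem 2}{Let $\varepsilon<1/3$ and $\varepsilon_1<1$. If $M=0$, the regular solution exists for all $t\ge0$. If $M>0$, its lifespan $T$ satisfies
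\[
\frac{1-3\varepsilon}{(1+\varepsilon_1)M}\le T\le\frac{1+\varepsilon}{(1-\varepsilon_1)M}.
\]}

\pf Let $X_i(\mathbf y,t)=x$ for all $i$, and put $d=\max|y^i-y^k|$. By (\ref{X}), $d\le t\Delta+2\varepsilon d$, so $\varepsilon d\le\varepsilon_1S_1t$. Differentiating (\ref{X}) therefore gives
\begin{equation}\label{Jii}
J_{ii}=1+\vartheta\varepsilon+(1+\vartheta_1\varepsilon_1)\,t\,\partial_yS(\eta_0^i(y^i)),\qquad \sum_{k\ne i}|J_{ik}|\le\varepsilon,
\end{equation}
with $|\vartheta|,|\vartheta_1|\le1$.

Take $T'$ below the stated lower bound, or arbitrary if $M=0$. For $t\le T'$ we have $J_{ii}\ge j:=1-\varepsilon-(1+\varepsilon_1)MT'>2\varepsilon$. Hence $J$ is invertible, with $\|J^{-1}\|_\infty\le1/(j-\varepsilon)$. Also $|y^i-x|\le Ct$. So the solution set of $X_i=x$ is a covering of the strip. It has one sheet, because $d=0$ at $t=0$. Moreover
\[
J_{ii}y^i_x\ge1-\frac{\varepsilon}{j-\varepsilon}>0,\qquad
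|J_{ii}y^i_t|\le\Big(1+\frac{\varepsilon}{j-\varepsilon}\Big)\max|S| .
\]
Thus $y^i_x>0$ and $s^i$ is bounded, and Theorem 1 gives a regular solution.

For the upper bound, note that $A$ has the same eigenvalues as the symmetric matrix with diagonal $A_{ii}$ and off-diagonal entries $-G(\eta^i,\eta^k)\sqrt{f^if^k/(\eta^i\eta^k)}$. These eigenvalues are positive at $t=0$ by Gershgorin's theorem, and they do not vanish on a regular solution. The symmetric matrix therefore stays positive definite, so $A_{ii}>0$, and $J_{ii}>0$ by (\ref{AJ}). On characteristics where $\partial_yS(\eta^i_0)$ is close to $-M$, (\ref{Jii}) now yields $(1-\varepsilon_1)Mt\le1+\varepsilon$ for all $t<T$. \epf

\section{The structure of general measure-valued flows}

\subsection{Admissible distributions}

From now on $S$ and $G$ are given by (\ref{kdv}), and the spectrum lies in $\Gamma=(0,b]$. A measure on $\Gamma$ is \emph{admissible} if it satisfies (\ref{adm}) on $\Gamma$. Write $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. Let $\M$ be the space of finite signed measures on $\Gamma$ with $L|\nu|\le C\eta$ on $\Gamma$ for some $C$. Letting $\eta\to0$, Fatou's lemma shows that
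\begin{equation}\label{mass}
\nu\ge0,\ \ L\nu\le C\eta\quad\Longrightarrow\quad \langle\mu^{-1},\nu\rangle\le C/2,\qquad \nu(\Gamma)\le Cb/2 .
\end{equation}

The kernel $L(z,\mu)$ is the Green function of the half-plane $\Pi=\{\mathrm{Re}\,z>0\}$. We use three classical facts.
\begin{itemize}
\item[(P1)] The energy $\|\nu\|^2=\langle L\nu,\nu\rangle=\frac1{2\pi}\int_\Pi|\nabla L\nu|^2$ is a Hilbert norm on $\M$ \cite{landkof,st}. In particular the completion $\mathcal H$ is separable.
\item[(P2)] \emph{Domination} \cite[Section 5.1]{ag}. Let $\alpha\in\M$ be positive and $u\ge0$ superharmonic in $\Pi$. If $L\alpha\le u$ holds $\alpha$-a.e., then it holds everywhere in $\Pi$.
\item[(P3)] \emph{De la Vall\'ee Poussin's theorem.} If $\alpha,\beta\in\M$ are positive and $L\alpha\le L\beta$ in $\Pi$, then $\beta\le\alpha$ on the set $\{L\alpha=L\beta\}$. This is \cite[Theorem IV.4.5]{st} for the logarithmic potentials of $\alpha+\check\beta$ and $\beta+\check\alpha$, where the check denotes reflection in the origin.
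\end{itemize}

Put $c=6b^2$, and define positive measures on $\Gamma$ by
\[
\nu_0=\frac{\eta\,d\eta}{\pi\sqrt{b^2-\eta^2}},\qquad \nu_+=12\eta^2\nu_0,\qquad\nu_-=12(b^2-\eta^2)\nu_0 .
\]
The Chebyshev identity $-\frac1\pi\int_{-1}^1\log|x-y|\,T_n(y)(1-y^2)^{-1/2}dy=T_n(x)/n$, with $n=1,3$, gives
\begin{equation}\label{nu}
L\nu_0=\eta,\qquad L\nu_\pm=c\eta\pm4\eta^3\qquad\text{on }\Gamma .
\end{equation}

The initial datum is a measurable family $f_0(y)$, $y\in\R$, of admissible measures. Set $h_0(x)=\int_0^xf_0(y)\,dy$.

\medskip\noindent\textbf{Definition.} A \emph{solution} on $t\ge0$ consists of a measurable family of admissible measures $f(x,t)$, a bounded Borel function $s(\eta,x,t)$, and a height field $h(x,t)\in\M$, with the following properties.
\begin{itemize}
\item[(i)] $h(x,0)=h_0(x)$. For every bounded Borel $\varphi$, the function $\langle\varphi,h\rangle$ is Lipschitz, and $\partial_x\langle\varphi,h\rangle=\langle\varphi,f\rangle$, $\partial_t\langle\varphi,h\rangle=-\langle\varphi,sf\rangle$ almost everywhere.
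\item[(ii)] Put $w=\eta-Lf$ and $q=4\eta^3-L(sf)$. For almost all $(x,t)$, the relation $q=sw$ holds $f$-a.e.
\end{itemize}

Condition (i) is the weak form of $f_t+(sf)_x=0$, written with a stream function. Condition (ii) is the integral equation in (\ref{kin}) multiplied by $\eta$.

For a point $P=(x,t)$ define
\[
g_P(\eta)=\eta x-4\eta^3t,\qquad Z(\eta,P)=g_P(\eta)-Lh(P)(\eta),\qquad Z_0(\eta,y)=\eta y-Lh_0(y)(\eta).
\]
By (i) and (\ref{mass}), $h$ is Lipschitz in total variation. Apply (i) to $\min(L(\eta,\cdot),n)$ and let $n\to\infty$. This shows that $Z$ is Lipschitz in $P$, uniformly in $\eta$, with $Z_x=w$ and $Z_t=-q$ a.e.\ for each $\eta$. By admissibility, $Z_0$ is nondecreasing in $y$.

The first lemma expresses the fact that $Z$ is transported with the flow. Line integrals are understood as limits of Riemann--Stieltjes sums.

\stat{Lemma 1}{Assume (i). Let $\Phi(\eta,z)=\varphi(\eta)F(z-\zeta(\eta))$, with $\varphi,\zeta$ bounded Borel and $F$ smooth. For every triangle $R\subset\{t\ge0\}$,
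\[
\oint_{\partial R}\langle\Phi(\eta,Z),dh\rangle=\iint_R\big\langle\Phi_z(\eta,Z)(q-sw),f\big\rangle\,dx\,dt .
\]}

\pf Let $H$ be a smooth function of $(x,t)$ with values in the bounded Borel functions on $\Gamma$. Then
\[
\oint_{\partial R}\langle H,dh\rangle=-\iint_R\langle H_t+sH_x,f\rangle\,dx\,dt .
\]
For $H=\varphi(\eta)\chi(x,t)$ this is Green's formula. The general case follows by $C^1$ approximation with Bernstein polynomials in $(x,t)$.

Take $H=\Phi(\eta,Z^\delta)$, where the superscript denotes mollification in $(x,t)$, one-sided in $t$. Then $Z^\delta\to Z$ uniformly, and
\[
Z^\delta_x-w=L(f-f^\delta),\qquad Z^\delta_t+q=L((sf)^\delta-sf).
\]
Since $L\ge0$, the Cauchy--Schwarz inequality gives, for $\nu\in\M$,
\[
\langle|L\nu|,f\rangle\le\|\nu\|\,\|\mathrm{sgn}(L\nu)f\|\le\|\nu\|\,\|f\|.
\]
The maps $f$ and $sf$ are bounded and weakly measurable with values in the separable space $\mathcal H$, hence strongly measurable. So their mollifications converge in $L^1(R;\mathcal H)$. Consequently $Z_x^\delta\to w$ and $Z^\delta_t\to-q$ in $L^1(f\,dx\,dt)$, and we may pass to the limit. \epf

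\subsection{Closure relations in integrated form}

Let $\Lambda=f_0(y)(d\eta)\,dy$ be the initial distribution on $\Gamma\times\R$. A \emph{selection} is a Borel function $\theta:\Gamma\times\R\to[0,1]$ that equals $1$ for all large negative $y$ and $0$ for all large positive $y$. It records which solitons lie to the left of a given point. Let $h[\theta]\in\M$ be the $\eta$-marginal of $(\theta-\one_{y<0})\Lambda$.

With $Z=g_P-Lh[\theta]$, we call $\theta$ \emph{balanced at} $P$ if, $\Lambda$-a.e.,
\begin{equation}\label{bal}
\theta=1\ \text{ where }Z_0(\eta,y)<Z(\eta),\qquad \theta=0\ \text{ where }Z_0(\eta,y)>Z(\eta).
\end{equation}
This relation takes the place of (\ref{impl}). For example, $\one_{y<x}$ is balanced at $(x,0)$.

\stat{Lemma 2}{Let $D,\nu\in\M$ with $\nu\ge0$, and put $W=L\nu-LD$. If $D\le0$ on $\{W<0\}$, then $W\ge0$ in $\Pi$. If also $D\ge0$ on $\{W>0\}$, then $D\ge0$.}

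\pf The positive part $D^+$ is carried by $\{W\ge0\}$, where $LD^+\le L(\nu+D^-)$. By (P2) this inequality holds in $\Pi$. By (P3), $\nu+D^-\le D^+$ on $\{W=0\}$, so $D\ge0$ on that set as well. \epf

Write $P\preceq P'$ if $x'-x\ge c|t'-t|$. In this case (\ref{nu}) gives $g_{P'}-g_P=L\nu$ on $\Gamma$, where $\nu$ is a nonnegative combination of $\nu_\pm$. Let $\theta,\theta'$ be balanced at $P,P'$, and let $D=h[\theta']-h[\theta]$. Then $W=Z'-Z$ on $\Gamma$. By (\ref{bal}), $\theta'\le\theta$ where $W<0$, and $\theta'\ge\theta$ where $W>0$. Lemma 2 therefore yields
\begin{equation}\label{comp}
P\preceq P'\quad\Longrightarrow\quad Z\le Z',\qquad h[\theta]\le h[\theta'] .
\end{equation}
The same argument applies if $\theta,\theta'$ satisfy (\ref{bal}) only for $y$ in some interval and coincide outside it. Taking $P=P'$ shows that all selections balanced at $P$ have the same height.

\subsection{Global solution}

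\stat{Theorem 3}{For every measurable family of admissible measures $f_0$, the KdV kinetic equation has a solution on $\R\times[0,\infty)$. The solution is unique: $h$ is determined everywhere, and $f$ and $sf$ almost everywhere. It satisfies $|s|\le6b^2$, $f$-a.e. Moreover $h(x,t)=h[\theta]$, where $\theta$ is any minimiser of the convex functional
\[
Q(\theta)=\tfrac12\|h[\theta]\|^2-\langle\eta x-4\eta^3t,h[\theta]\rangle+\int(\theta-\one_{y<0})Z_0\,d\Lambda
\]
among selections equal to $1$ for $y<x-ct$ and to $0$ for $y>x+ct$.}

\pf \emph{Step 1: balanced selections exist.} Put $y_\pm=x\pm ct$. The window $\Gamma\times[y_-,y_+]$ has finite $\Lambda$-measure, so the competing selections form a weakly compact convex set in $L^2(\Lambda)$ on the window. On this set
\[
\|h[\theta]-h[\theta']\|^2\le 2bct\,\|\theta-\theta'\|_{L^1(\Lambda)}.
\]
Thus $Q$ is continuous and convex, and it has a minimiser $\theta$. The first variation gives $\int(Z_0-Z)(\theta'-\theta)\,d\Lambda\ge0$ for all competitors $\theta'$. This is (\ref{bal}) inside the window.

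The selections $\one_{y<y_\pm}$ are balanced at $(y_\pm,0)$ and coincide with $\theta$ outside the window. Since $(y_-,0)\preceq P\preceq(y_+,0)$, (\ref{comp}) gives $Z_0(\cdot,y_-)\le Z\le Z_0(\cdot,y_+)$. As $Z_0$ is monotone in $y$, (\ref{bal}) also holds outside the window. Denote this selection by $\theta_P$ and set $h(P)=h[\theta_P]$. Then $h(x,0)=h_0(x)$.

\emph{Step 2: the continuity equation.} For $P\preceq P'$, (\ref{comp}) shows that $h(P')-h(P)$ is positive and that
\begin{equation}\label{incr}
L(h(P')-h(P))\le g_{P'}-g_P\le2(x'-x)\eta .
\end{equation}
Any two points have a common $\preceq$-successor whose distance from them is at most a constant times their separation. By (\ref{mass}), $h$ is therefore Lipschitz in total variation.

At almost every point, $\langle\varphi,h\rangle$ is differentiable for all $\varphi$ in a countable dense subset of $C[0,b]$. At such a point the difference quotients of $h$ converge weakly on $[0,b]$, and define measures $f=h_x$ and $p=-h_t$. Monotonicity in the directions $(c,\pm1)$ gives $|p|\le cf$. Hence $p=sf$, with $s$ jointly Borel and $|s|\le c$.

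The difference quotients in $x$ are admissible, by the first inequality in (\ref{incr}). By (\ref{mass}) their limit has no mass at $0$, and by lower semicontinuity of $L$ it is admissible. So (i) holds for continuous $\varphi$. It extends to bounded Borel $\varphi$ by the monotone class theorem.

\emph{Step 3: the closure.} For continuous $\varphi\ge0$ let $B(P)=\int\varphi(\eta)(\theta_P-\one_{y<0})Z_0\,d\Lambda$. By (\ref{bal}), $(\theta_{P'}-\theta_P)(Z_0-Z(P))\ge0$ holds $\Lambda$-a.e.\ for any $P,P'$. Using this inequality, and the one with $P$ and $P'$ exchanged, we get
\[
\langle\varphi Z(P),h(P')-h(P)\rangle\le B(P')-B(P)\le\langle\varphi Z(P'),h(P')-h(P)\rangle .
\]
Sum over a partition of the boundary of a triangle $R$. The middle terms cancel, and both outer sums converge to $\oint_{\partial R}\langle\varphi Z,dh\rangle$. This integral is therefore zero. Lemma 1 with $\Phi=\varphi z$ gives $\iint_R\langle\varphi(q-sw),f\rangle\,dx\,dt=0$ for all $R$. Taking a countable dense family of such $\varphi$ proves (ii).

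\emph{Step 4: uniqueness.} Let $(f,s,h)$ be any solution, and fix $V\ge\max(c,\sup|s|)$. By (\ref{nu}),
\[
Vw\pm q=L\big(\nu_\pm+(V-c)\nu_0\big)-L\big((V\pm s)f\big)\qquad\text{on }\Gamma .
\]
By (ii), the left side equals $(V\pm s)w\ge0$, $f$-a.e. By (P2), it is nonnegative on all of $\Gamma$. So $Z(\eta,\cdot)$, for every $\eta$, is nondecreasing in the directions $(V,\pm1)$. The same is true of $h$, by (i).

Fix $P=(x,t)$ and let $P_\pm=(x\pm Vt,0)$. Take $\Phi=\one_E(\eta)F(z-Z(\eta,P))$, with $E\subset\Gamma$ Borel and $0\le F\le1$. Lemma 1 and (ii) give
\[
\int_{P_-}^{P}\langle\Phi(\eta,Z),dh\rangle+\int_P^{P_+}\langle\Phi(\eta,Z),dh\rangle=\int_{|y-x|<Vt}\Phi(\eta,Z_0)\,d\Lambda .
\]
On the first segment $Z\le Z(P)$, on the second $Z\ge Z(P)$, and on both $dh\ge0$. Put $m=h(P)-h(P_-)$.

If $F=0$ on $[0,\infty)$, the second integral vanishes and the first is at most $m(E)$. If $F=1$ on $(-\infty,0]$, the first integral equals $m(E)$ and the second is nonnegative. Letting $F$ tend to $\one_{z<0}$ in the first case and to $\one_{z\le0}$ in the second, we find
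\[
\lambda_<\le m\le\lambda_\le .
\]
Here $\lambda_<$ and $\lambda_\le$ are the $\eta$-marginals of $\Lambda$ restricted to the parts of $\{|y-x|<Vt\}$ where $Z_0<Z(P)$ and $Z_0\le Z(P)$, respectively. By the Radon--Nikodym theorem, $m=\lambda_<+\tau(\eta)(\lambda_\le-\lambda_<)$ with $0\le\tau\le1$.

For $|y-x|<Vt$, define $\theta$ to be $1$, $\tau$ or $0$ according as $Z_0$ is less than, equal to or greater than $Z(P)$. Extend it by $1$ on the left and by $0$ on the right. Then $h(P)=h[\theta]$. Since $Z(P_-)\le Z(P)\le Z(P_+)$, this selection is balanced at $P$. Hence $h(P)$ is the height found in Step 1. \epf

The velocity bound is sharp: the uniform condensate $f=\nu_0$ has $s=12\eta^2-6b^2$. Away from condensation, smoothness persists however large the occupation $f/w$ is.

\stat{Corollary}{Let $f_0$ have a density supported in $[a,b]$, $a>0$, which is a smooth function of $y$ with values in $C[a,b]$. Suppose that $\eta-Lf_0\ge w_*>0$ on $[a,b]\times\R$. Then $f$ is a smooth function of $(x,t)\in\R\times[0,\infty)$ with values in $C[a,b]$.}

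\pf For $\eta\in[a,b]$, the map $Z_0(\eta,\cdot)$ is now a diffeomorphism of $\R$. Define $\beta$ by $\beta(\eta,Z_0(\eta,y))=\int_0^yf_0(\eta,y')\,dy'$. All $z$-derivatives of $\beta(\eta,z)$ are jointly continuous, and $\beta_z\ge0$. The set $\{Z_0=Z\}$ is $\Lambda$-null, so (\ref{bal}) says that $h=\beta(\eta,Z)\,d\eta$. Hence
\[
Z+L\beta(\cdot,Z)=g_P .
\]
As $h$ has bounded density, $Z$ belongs to $C[a,b]$, and it depends continuously on $P$.

The left side is a smooth map of $C[a,b]$. Its derivative $\psi\mapsto\psi+L(\beta_z\psi)$ is a compact perturbation of the identity. An element of the kernel satisfies $\int\beta_z\psi^2d\eta+\|\beta_z\psi\|^2=0$, so $\beta_z\psi=0$ and then $\psi=0$. By the inverse function theorem $Z$ is smooth in $P$, and so is $f=\beta_zZ_x$. \epf

\section{Accuracy and continuation of the multi-flow reductions}

Suppose an admissible measure has mass $m$ on a subinterval of $[a,b]$ of length $\ell$. Then (\ref{adm}) gives $m\log(2a/\ell)\le b$, that is, $\ell\ge2ae^{-b/m}$. A flow must therefore have at least an exponentially small spectral width. We show that the error of (\ref{red}) is controlled by this width.

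Fix $\ell_0>0$ such that the closed $\ell_0$-neighbourhoods $I_i'$ of the $I_i$ are disjoint and lie in $[a,b]$, $a>0$. Fix a smooth function $\chi$ supported in $[-1,1]$, with $0\le\chi\le1$ and $\int\chi=1$. Put $\chi_\ell(\eta)=\ell^{-1}\chi(\eta/\ell)$.

\stat{Theorem 4}{Let $(f^i,\eta^i)$ be a regular solution of (\ref{red}), (\ref{kdv}) on $0\le t<T$, with $|s^i|\le V$ and $\sum_if^i\le\varrho$. Let
\[
4b\,e^{2-a/\varrho}\le\ell\le\ell_0,\qquad \tilde f=\sum_if^i\chi_\ell(\eta-\eta^i).
\]
Then $\tilde f$ is admissible, and the solution $f$ of the kinetic equation with initial datum $\tilde f|_{t=0}$ is smooth for all $t\ge0$. For $\varphi\in C^\infty[a,b]$, $x_1<x_2$ and $t<T$,
\begin{equation}\label{err}
\left|\int_{x_1}^{x_2}\Big(\langle\varphi,f\rangle-\sum_i\varphi(\eta^i)f^i\Big)dx\right|\le C\ell\,(t+x_2-x_1),
\end{equation}
where $C$ depends only on $\varphi$, $V$, $a$, $b$ and the intervals $I'_i$.}

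\pf For every real $\xi_0$ we have $-\int\chi(\xi)\log|\xi-\xi_0|\,d\xi\le1+\log2$. So on $[a,b]$,
\[
L\tilde f\le\varrho\big(1+\log(4b/\ell)\big)\le a-\varrho .
\]
In particular $\varrho<a$. By (P2), $\tilde f$ is admissible, and the Corollary gives the smoothness of $f$.

Let $y^i(x,t)$ be as in Theorem 1. Define a selection by $\tilde\theta=\one_{y<y^i(x,t)}$ for $\eta\in I_i'$, and put $\tilde h=h[\tilde\theta]$ and $\tilde Z=g_P-L\tilde h$. By (\ref{lag}), $\tilde h_x=\tilde f$. Hence $\tilde Z$ is nondecreasing in $x$.

The measure $\Lambda$ is carried by the points $(\eta,y)$ with $|\eta-\eta^i_0(y)|\le\ell$ for some $i$. Take such a point, and let $X$ be the position at time $t$ of the $i$-th characteristic starting from $y$. Since $y^i(X,t)=y$, the $i$-th flow drops out of the difference
\begin{multline*}
\tilde Z(\eta,X,t)-Z_0(\eta,y)=\eta(X-y)-4\eta^3t\\
-\sum_{k\ne i}\int_y^{y^k(X,t)}\!f_0^k(z)\int L(\eta,\mu)\chi_\ell(\mu-\eta_0^k(z))\,d\mu\,dz .
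\end{multline*}
This cancellation removes the logarithmic singularity. By (\ref{impl}), the right side vanishes if $\eta$ is replaced by $\eta_0^i(y)$ and $\chi_\ell$ by a delta function.

Let $K_1$ bound $|L_\eta|+|L_\mu|$ on $I_i'\times I_k'$, $i\ne k$. Since $|X-y|\le Vt$ and $|y^k(X,t)-y|\le2Vt$, we obtain
\[
|\tilde Z(\eta,X,t)-Z_0(\eta,y)|\le\gamma\eta,\qquad \gamma=\ell t\,(V+12b^2+4VK_1\varrho)/a .
\]
Now $\tilde\theta=1$ exactly when $X<x$. Monotonicity of $\tilde Z$ then shows that, at $P=(x,t)$ and $\Lambda$-a.e.,
\[
\tilde\theta=1\ \Rightarrow\ Z_0\le\tilde Z+\gamma\eta,\qquad
\tilde\theta=0\ \Rightarrow\ Z_0\ge\tilde Z-\gamma\eta .
\]

Let $\theta$ be balanced at $P$ and put $D=h-\tilde h$, so that $LD=\tilde Z-Z$ on $\Gamma$. Where $LD>\gamma\eta$, the equality $\tilde\theta=0$ forces $Z_0>Z$ and hence $\theta=0$. Thus $D\le0$ there. In the same way $D\ge0$ where $LD<-\gamma\eta$. Apply the first part of Lemma 2 to $\pm D$ with $\nu=\gamma\nu_0$. Since $L\nu_0\le\mathrm{Re}\,z$ by (P2), we get
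\begin{equation}\label{pot}
|LD(\eta)|\le\gamma\eta\qquad\text{for all }\eta>0 .
\end{equation}

Extend $\varphi$ to an odd function in $C_0^\infty(\R\setminus\{0\})$, and let $\psi$ have Fourier transform $|k|\hat\varphi(k)/\pi$. Then $\psi$ is smooth, odd and $O(\eta^{-3})$ at infinity, and $\varphi(\mu)=\int_0^\infty L(\mu,\eta)\psi(\eta)\,d\eta$. By (\ref{pot}), $|\langle\varphi,D\rangle|\le\gamma\int_0^\infty\eta|\psi|\,d\eta$. Use this at $x_1$ and at $x_2$, together with
\[
\Big|\langle\varphi,\tilde f\rangle-\sum_i\varphi(\eta^i)f^i\Big|\le\ell\varrho\sup|\varphi'| .
\]
This proves (\ref{err}). \epf

For sufficiently dilute data, the proof of Theorem 2 supplies the required bounds $V$ and $\varrho$ on any strip $t\le T'$ considered there. The smallest permitted $\ell$ then makes the error $O(e^{-a/\varrho})$, below every power of the density. If all $\eta^i_0$ are nondecreasing, the bounds are uniform in time, so the approximation holds on exponentially long time intervals. Otherwise (\ref{red}) breaks in finite time, while $f$ stays smooth and provides the continuation.

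\section{Conclusion}

The implicit relations (\ref{impl}) solve the Cauchy problem for the generalised reductions and, for dilute data, decide when these break. For the KdV gas they extend to the threshold condition (\ref{bal}), which applies to arbitrary admissible measures and is equivalent to the kinetic equation. This gives global existence and uniqueness up to and including the condensate limit. It also shows that the delta-function reductions of \cite{ekpz,ept}, although never admissible themselves, are exponentially accurate in a dilute gas.

Some restrictions remain. Theorem 3 assumes a bounded spectrum, which is used for the finite propagation speed. The explicit lifespan estimates of Theorem 2 assume small density. Finally, all results concern the kinetic equation itself, and we have not addressed its derivation from the KdV dynamics.

\end{document}
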